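\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Entropy and dissipation on Aubry sets]{Entropy and dissipation on the Aubry sets of generic contact Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every smooth flow on a closed $n$-manifold occurs on the Aubry set of a contact Hamiltonian with arbitrarily weak dissipation. We prove that this freedom disappears once a generic smooth potential is added: each ergodic Mather measure $\mu$ with $\int\partial_uH\,d\mu\neq0$ then has entropy at most $\frac{n-2}{2}\left|\int\partial_uH\,d\mu\right|$. Neither monotonicity nor hyperbolicity is assumed, and one set of potentials serves a whole finite-dimensional family of Hamiltonians. In the strictly increasing case, this bounds the topological entropy of the Aubry set and of the strongly static set. The constant is optimal on every manifold of dimension $n\geq3$. The open sets of potentials that show this also give a continuum of minimal forward weak KAM solutions.
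\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Aubry-Mather theory was carried over to conformally symplectic flows by Mar\`o and Sorrentino \cite{MS}, and to contact Hamiltonian systems by Wang, Wang and Yan \cite{WWY2,WWY4}. Ni and Wang \cite{NW} then studied the topological dynamics on the resulting invariant sets. They placed the strongly static set between the Mather set and the non-wandering part of the Aubry set, and they related it to the minimal forward weak KAM solutions. These results require no perturbation of the Hamiltonian, and they correspond to one half of Ma\~n\'e's program \cite{Mn3}. The other half \cite{Mn2} predicts that the minimizing dynamics becomes simple when a generic potential is added. This paper treats the second half for contact systems.

\subsection{Basic assumptions}
Let $M$ be a closed connected smooth manifold of dimension $n\geq2$. We embed $M$ in some $\R^k$ and use the induced Riemannian metric. The Euclidean distance between $x,y\in M$ is written $|x-y|$, and $d(\cdot,\cdot)$ is a Riemannian distance on $T^*M\times\R$. Our Hamiltonians $H(x,p,u)$ are $C^\infty$ functions on $T^*M\times\R$ with the following properties.
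\begin{itemize}
\item[\textbf{(H1)}] {\it Strict convexity}: $\partial^2_pH$ is everywhere positive definite.
\item[\textbf{(H2)}] {\it Superlinearity}: $p\mapsto H(x,p,u)$ is superlinear for each $(x,u)$.
\item[\textbf{(H3)}] {\it Lipschitz dependence}: $\partial_uH$ is bounded.
\end{itemize}
We write $\Phi_t$ for the local flow of
\begin{equation}\label{c}\tag{CH}
\dot x=\partial_pH,\qquad \dot p=-\partial_xH-\partial_uH\,p,\qquad \dot u=p\cdot\partial_pH-H.
\end{equation}
The minimizing sets are non-empty under one more condition.
\begin{itemize}
\item[\textbf{(A)}] {\it Admissibility}: $H(x,Du,u)=0$ has a viscosity solution.
\end{itemize}
By the {\it strictly increasing case} we mean that (H1)-(H3) and (A) hold and $\partial_uH>0$. A {\it potential} is a function $W\in C^\infty(M)$, and it changes $H$ into $H(x,p,u)+W(x)$.

A family of examples going back to Ma\~n\'e is
\begin{equation}\label{E}\tag{E}
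H(x,p,u)=\lambda u+\frac12|p|^2+p\cdot V(x),\qquad\lambda>0,
\end{equation}
where $V$ is a smooth vector field on $M$. Its Aubry set is $\{p=0,\ u=0\}$, and the dynamics there is the flow of $V$. So, however small $\lambda$ is, the Aubry set can carry any smooth flow on $M$. See \cite{AF} for this construction and \cite{BM} for a similar phenomenon in discounted optimization.

\subsection{Aims, obstructions and contributions}
Example (\ref{E}) leads to two questions.
\begin{itemize}
\item How complicated can the dynamics on the Aubry set be for a generic potential?
\item How does the answer depend on the strength of the dissipation $\partial_uH$?
\end{itemize}
For $\partial_uH\equiv0$, a generic potential gives a unique Mather measure \cite{Mn2}, and only finitely many ergodic ones in each cohomology class \cite{BC}. Aubry sets on surfaces are $C^2$-generically hyperbolic \cite{CFR}. For expanding maps, generic zero entropy and generic periodicity of optimal measures were proved in the H\"older and Lipschitz topologies \cite{Mo,Co}. For discounted problems, the closest result that we know is due to Montrucchio and Sorger \cite{MoS}. They bound the entropy of an optimal policy by the discount rate times a dimension, under the hypothesis that the problem is strictly concave in all of its variables. Tonelli systems on a closed manifold have no such structure. We are not aware of an earlier generic bound for dissipative Aubry sets, and three difficulties stand in the way.
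\begin{itemize}
\item[(1)] Finiteness and periodicity are not generic. A normally hyperbolic invariant graph survives small perturbations, together with any horseshoe inside it.
\item[(2)] In the classical case all Mather measures compete for one minimum, so a perturbation that favors one of them removes the others. With dissipation this is no longer true. One has to control all of the measures of the perturbed system, which are not known in advance.
\item[(3)] The Lyapunov spectrum on the contact distribution is symmetric about $-\frac12\int\partial_uH\,d\mu$. At this central exponent a perturbation argument has no exponential margin, while the usual entropy estimates count twice as many directions as a sharp bound allows.
\end{itemize}

We deal with them as follows.
\begin{itemize}
\item For Item (1), we identify a generic property that does hold: entropy is bounded by dissipation, with constant $\frac{n-2}2$ (Theorem \ref{main}). Normally hyperbolic graphs show that the constant cannot be lowered, and that the set of minimal forward weak KAM solutions can be robustly uncountable (Theorem \ref{sharp}).
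\item For Item (2), we show that a random potential is very unlikely to have many minimizing orbits that approach each other faster than half the dissipation rate (Lemma \ref{tech}). The argument is inspired by the isolation lemma of Mulmuley, Vazirani and Vazirani \cite{MVV}. The use of many branches to overcome an exponential count is close to Tsujii's transversality argument \cite{Ts}.
\item For Item (3), we show that the secants of the support of a Mather measure fill at most half of the central Oseledets space. For this we adapt to contact flows the Green bundle arguments of Arnaud \cite{Ar}; see also \cite{Zh}. Together with the theory of Ledrappier and Young \cite{LY}, this shows that fast convergence of minimizing orbits is the only source of excess entropy (Theorem \ref{coal}).
\end{itemize}

\section{Statement of main results}

\subsection{Notions and notations}
\subsubsection{Weak KAM solutions}
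Let $L(x,\dot x,u)=\sup_p\{p\cdot\dot x-H(x,p,u)\}$. A continuous function $v$ on $M$ is {\it dominated} by $L$ if
\[
v(\gm(t_2))-v(\gm(t_1))\leq\int_{t_1}^{t_2}L(\gm,\dot\gm,v(\gm))\,dt
\]
for all piecewise $C^1$ curves $\gm:[t_1,t_2]\to M$. It is a {\it backward} (resp. {\it forward}) {\it weak KAM solution} if, in addition, each point of $M$ equals $\gm(0)$ for some curve on $(-\infty,0]$ (resp. $[0,+\infty)$) along which equality holds. These solutions form the sets $\cS_-$ and $\cS_+$. They are the fixed points of the Lax-Oleinik semigroups $T^-_t$ and $T^+_t$, and $\cS_-$ is the set of viscosity solutions. An element of $\cS_+$ is {\it minimal} if no other element of $\cS_+$ lies below it.

\subsubsection{Action minimizing objects}
An orbit $(x,p,u):\R\to T^*M\times\R$ of (\ref{c}) is {\it semi-static} if there is $v\in\cS_-$ with $u(t)=v(x(t))$ for all $t$. This agrees with the definition through action functions; see \cite[Section 3.2]{NW}. The union of these orbits is the Ma\~n\'e set $\tilde{\mathcal N}$. A {\it Mather measure} is an invariant probability measure carried by $\tilde{\mathcal N}$, and the Mather set $\tilde{\mathcal M}$ is the closure of the union of the supports of these measures.

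In the strictly increasing case, $\cS_-$ has a single element $u_-$, and $\tilde{\mathcal N}$ is compact and equals the Aubry set $\tilde\A$. For $v_+\in\cS_+$ one has $v_+\leq u_-$, and $\{v_+=u_-\}$ is the projection of a non-empty compact invariant subset of $\tilde\A$; see \cite{WWY2}. The strongly static set satisfies $\tilde{\mathcal M}\subseteq\tilde\cS_s\subseteq\tilde\A$ by \cite[Theorem 1]{NW}. By the variational principle, these three sets have the same topological entropy.

\subsubsection{Dissipation and Lyapunov exponents}
Let $\mu$ be an ergodic Mather measure. We write $h(\mu)$ for its entropy under $\Phi_1$, and we call
\[
\lambda_\mu:=\int\partial_uH\,d\mu
\]
its {\it dissipation rate}. The flow preserves the contact distribution $\cD=\ker(du-p\,dx)$. The Lyapunov exponents of $\mu$ on $\cD$, repeated with multiplicity, are denoted by $\chi_1\geq\dots\geq\chi_{2n}$. They satisfy $\chi_i+\chi_{2n+1-i}=-\lambda_\mu$ (Lemma \ref{spec}).

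\subsubsection{Generic potentials}
Following \cite{HSY}, a set $\mathcal G\subseteq C^\infty(M)$ is {\it prevalent} if its complement lies in a Borel set all of whose translates are null for one compactly supported probability measure. A {\it smooth family} is a collection $\{H_\theta\}_{\theta\in\Theta}$ of Hamiltonians satisfying (H1)-(H3), jointly $C^\infty$ in all variables, where $\Theta$ is an open subset of a Euclidean space.

\subsection{Main results}

\begin{theorem}[\bf Entropy is bounded by dissipation]\label{main}
For each smooth family $\{H_\theta\}$ there is a residual and prevalent set $\mathcal G\subseteq C^\infty(M)$ with the following property. Let $W\in\mathcal G$, let $\theta\in\Theta$, and let $\mu$ be an ergodic Mather measure of $H_\theta+W$.
\begin{itemize}
\item[(1)] If $\lambda_\mu>0$, then
\begin{equation}\label{ruelle}
h(\mu)\leq\sum_{i=1}^n\max\{-\chi_i,0\}.
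\end{equation}
\item[(2)] If $\lambda_\mu\neq0$, then
\[
h(\mu)\leq\frac{n-2}{2}\,|\lambda_\mu|.
\]
\end{itemize}
\end{theorem}

Only the $n$ largest exponents enter (\ref{ruelle}). It is the inequality that Ruelle's theorem would give if $\mu$ lived on a smooth normally attracting invariant graph, although no invariant graph need exist. In particular, when $\lambda_\mu>0$, positive entropy requires an exponent in $[-\lambda_\mu/2,0)$. Measures with $\lambda_\mu=0$ are not treated in this paper. They do not occur in the strictly increasing case, where we obtain the following.

\begin{corollary}\label{cor}
\
\begin{itemize}
\item[(1)] If $W\in\mathcal G$ and $H_\theta+W$ is in the strictly increasing case, then
\[
\htop(\Phi_1|_{\tilde\cS_s})=\htop(\Phi_1|_{\tilde\A})\leq\frac{n-2}{2}\max_{\tilde\A}\partial_uH_\theta.
\]
\item[(2)] Let $H_0(x,p)$ be a smooth Tonelli Hamiltonian. Let $c\mapsto\omega_c$ be a linear choice of smooth closed forms representing $H^1(M,\R)$. For a residual and prevalent set of potentials $W$, the Aubry set of
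\[
\lambda u+H_0(x,p+\omega_c(x))+W(x)
\]
has topological entropy at most $\frac{n-2}{2}\lambda$, for all $\lambda>0$ and all $c$ simultaneously.
\end{itemize}
\end{corollary}

Example (\ref{E}) shows that these statements fail without genericity when $n\geq3$. The next theorem holds for every Hamiltonian and describes the only way in which (\ref{ruelle}) can fail.

\begin{theorem}[\bf Coalescence of minimizing orbits]\label{coal}
Let $H$ satisfy (H1)-(H3), and let $\mu$ be an ergodic Mather measure with $\lambda_\mu>0$. If (\ref{ruelle}) fails, then the conditional measures of $\mu$ on the strong stable manifolds
\[
\cW^{ss}(z)=\Big\{y\ \Big|\ \limsup_{t\to+\infty}\frac1t\log d(\Phi_ty,\Phi_tz)<-\frac{\lambda_\mu}2\Big\}
\]
have positive dimension.
\end{theorem}

The factor $\frac12$ has a simple origin. Switching between two minimizers at distance $\rho$ costs $O(\rho^2)$, while a change of the potential met $t$ time units earlier still has weight about $e^{-\lambda_\mu t}$. Minimizers that merge faster than $e^{-\lambda_\mu t/2}$ are therefore in a tie that a perturbation can break. Slower contraction, on the other hand, can be robust.

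\begin{theorem}[\bf Sharpness and minimal forward solutions]\label{sharp}
Let $n\geq3$, $\lambda>0$ and $\eps>0$. There are a Hamiltonian $H$ of the form (\ref{E}) and a $C^2$-neighborhood $\mathcal U$ of $0$ in $C^\infty(M)$ such that, for each $W\in\mathcal U$, the following hold for $H+W$.
\begin{itemize}
\item[(1)] $\htop(\Phi_1|_{\tilde\A})>\frac{n-2}{2}\lambda-\eps$.
\item[(2)] The map $v_+\mapsto\{v_+=u_-\}$ is a bijection from the minimal elements of $\cS_+$ onto the projections of the minimal sets of $\Phi_t|_{\tilde\A}$. There is a continuum of such sets.
\end{itemize}
\end{theorem}

Section \ref{pre} collects the tools from weak KAM theory and smooth ergodic theory. Section \ref{sectech} contains the perturbation lemma. Theorems \ref{coal} and \ref{main} are proved in Section \ref{secent}, and Corollary \ref{cor} and Theorem \ref{sharp} in Section \ref{secinc}. Three auxiliary lemmas are proved in Appendix \ref{app}.

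\section{Preliminaries}\label{pre}

Throughout this section $\mu$ is an ergodic Mather measure of $H$, and $\Sigma:=\supp\mu$.

\subsection{The support of a Mather measure}

\begin{proposition}\label{cal}
The set $\Sigma$ is compact. There are a Lipschitz function $v$ dominated by $L$ and a constant $c_0$ such that
\begin{equation}\label{taylor}
|v(\exp_xa)-u-p\cdot a|\leq\frac{c_0}2|a|^2\qquad\text{for all }(x,p,u)\in\Sigma,\ a\in T_xM.
\end{equation}
Moreover, $H=0$ on $\Sigma$, and the projection $\pi:\Sigma\to M$ is bi-Lipschitz onto its image.
\end{proposition}

\begin{proof}
By ergodicity, some semi-static orbit in $\Sigma$ is dense in $\Sigma$. Take $v\in\cS_-$ with $u(t)=v(x(t))$ along it. Then $v_+=\lim_{t\to\infty}T_t^+v$ belongs to $\cS_+$ and satisfies $v_+\leq v$. The two functions agree at $x(t)$ and have differential $p(t)$ there. The function $v$ is semiconcave and $v_+$ is semiconvex. For these facts, see \cite[Section 3.2]{NW} and \cite{WWY4}. Hence the orbit is bounded, and (\ref{taylor}) holds along it and on its closure.

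By (\ref{taylor}), $\dot u=p\cdot\dot x$ on $\Sigma$, so $H=0$ there. Finally, compare the expansions (\ref{taylor}) at two nearby points $x,x'$, in a chart, on a ball of radius $|x-x'|$. Their slopes differ by $O(|x-x'|)$, which gives the last assertion.
\end{proof}

Proposition \ref{cal} is the only property of Mather measures used in Sections \ref{pre} and \ref{secent}.

\subsection{Lyapunov exponents and dimensions}
Put $\alpha=du-p\,dx$ and $\omega=d\alpha|_{\cD}$. A direct computation gives
\begin{equation}\label{conf}
\Phi_t^*\alpha=e^{-\Lambda_t}\alpha,\qquad\Phi_t^*\omega=e^{-\Lambda_t}\omega,\qquad\Lambda_t(z):=\int_0^t\partial_uH(\Phi_sz)\,ds.
\end{equation}
Let $E_\chi(z)$ be the Oseledets space of exponent $\chi$ in the full tangent space, and let $E^*:=E_{-\lambda_\mu/2}$, which may be $\{0\}$. The symmetry below is well known for conformally symplectic cocycles \cite{WL}.

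\begin{lemma}\label{spec}
The $2n+1$ exponents of $\mu$ are $\chi_1,\dots,\chi_{2n}$ and $-\lambda_\mu$, and $\chi_i+\chi_{2n+1-i}=-\lambda_\mu$. If $\lambda_\mu>0$, then $E^*$ is a symplectic subspace of $\cD$, of some dimension $2n_*$. In that case $\chi_1,\dots,\chi_n$ consist of all the exponents larger than $-\lambda_\mu/2$ and of $n_*$ copies of $-\lambda_\mu/2$.
\end{lemma}

\begin{proof}
For almost every $z$, $\Lambda_t(z)/t\to\lambda_\mu$ as $t\to\pm\infty$. By (\ref{conf}), the exponent on the quotient by $\cD$ is $-\lambda_\mu$. Letting $t\to\pm\infty$ in (\ref{conf}), we also see that $\alpha$ vanishes on $E_\chi$ unless $\chi=-\lambda_\mu$. In the same way, $E_\chi\cap\cD$ and $E_{\chi'}\cap\cD$ are $\omega$-orthogonal unless $\chi+\chi'=-\lambda_\mu$. The lemma follows since $\omega$ is non-degenerate.
\end{proof}

From now on let $\lambda_\mu>0$. After cutting off the vector field away from $\Sigma$, we may regard $\Phi_t$ as a smooth flow on a closed manifold. Fix $\tau>0$ such that $\mu$ is ergodic for $\Phi_\tau$; all but countably many $\tau$ have this property \cite{PS}. Let $-\beta_1<\dots<-\beta_l<0$ be the distinct negative exponents. For almost every $z$,
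\[
\cW^i(z)=\Big\{y\ \Big|\ \limsup_{t\to+\infty}\frac1t\log d(\Phi_ty,\Phi_tz)\leq-\beta_i\Big\}
\]
is an immersed manifold tangent at $z$ to $\bigoplus_{j\leq i}E_{-\beta_j}(z)$. Let $d^i$ be its intrinsic distance and $B^i(z,r)$ the corresponding balls. For $t\in\tau\mathbb N$, let
\[
B^i_t(z,r)=\{y\in\cW^i(z)\ |\ d^i(\Phi_{-s}y,\Phi_{-s}z)<r\text{ for all }s\in\tau\mathbb Z\cap[0,t]\}.
\]
Let $\mu^i_z$ be the conditional measures of $\mu$ for a measurable partition subordinate to $\cW^i$. The following is \cite[Section 7, Theorem C$'$]{LY}, together with the propositions preceding it, applied to $\Phi_{-\tau}$.

\begin{proposition}[Ledrappier-Young]\label{LY}
There are constants $\delta_i$ and $h_i$ such that, for almost every $z$,
\[
\lim_{r\to0}\frac{\log\mu_z^i(B^i(z,r))}{\log r}=\delta_i,\qquad
\lim_{r\to0}\limsup_{t\to\infty}-\frac1t\log\mu^i_z(B^i_t(z,r))=h_i.
\]
With $\delta_0=0$, they satisfy
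\[
0\leq\delta_i-\delta_{i-1}\leq\dim E_{-\beta_i},\qquad h_i=\sum_{j\leq i}\beta_j(\delta_j-\delta_{j-1}),\qquad h_l=h(\mu).
\]
\end{proposition}

We use the superscript $ss$ for the largest index $i$ with $\beta_i>\lambda_\mu/2$. It exists because $-\lambda_\mu$ is an exponent, and it gives the manifolds $\cW^{ss}$ of Theorem \ref{coal}. If $n_*\geq1$, we use the superscript $*$ for the next index. Thus
\[
\beta^*=\lambda_\mu/2<\beta^{ss}\leq2\beta^*.
\]
Under the flow, small pieces of $\cW^*$ flatten onto $E^*$. We prove this in Appendix \ref{appflat}.

\begin{lemma}\label{flat}
Let $n_*\geq1$ and $\beta\in(\beta^*,\beta^{ss})$. For each small $\eps>0$ there is a measurable function $R\geq1$ with the following property. For almost every $z$, all $y\in B^*(z,1/R(z))$ and all $t\in\tau\mathbb N$, we have $\Phi_ty=\exp_{\Phi_tz}w_t$, where
\[
|w_t|\leq R(z)e^{-(\beta^*-\eps)t},\qquad\dist\big(w_t,E^*(\Phi_tz)\big)\leq R(z)e^{-\beta t}.
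\]
\end{lemma}

\section{A technical lemma}\label{sectech}

Fix a smooth family $\{H_\theta\}$ with Lagrangians $L_\theta$. By the implicit function theorem, $L_\theta$ is jointly smooth. Enlarging $k$, we assume $\dim\Theta\leq k$. Let $\Theta_1\subseteq\Theta_2\subseteq\cdots$ be compact sets whose union is $\Theta$.

A {\it type} is a triple $(K,\ell,\eps)$, where $K$ is a positive integer and $\ell,\eps$ are positive rationals such that
\[
\eta:=(2k+8)\eps\leq\ell.
\]
For each type we fix an integer $N$ with
\begin{equation}\label{N}
\eps N>(3k+1)(\ell+\eta).
\end{equation}
For $m\geq1$ we put
\[
r_m=2^{-m},\qquad\sigma_m=e^{-m^2},\qquad T_m=m^3,\qquad\rho_m=e^{-(\ell+\eta)T_m/2}.
\]
We drop the index $m$ when it is fixed. Note that $r$ and $\sigma$ are both $e^{-o(T)}$.

\begin{definition}[Bouquet]\label{bouq}
An $m$-bouquet of type $(K,\ell,\eps)$ for a potential $W$ consists of
\begin{itemize}
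\item a parameter $\theta\in\Theta_K$, a point $x\in M$ and a vector $q\in\R^k$ with $|q|\leq K$,
\item a $K$-Lipschitz function $v:M\to[-K,K]$ dominated by $L_\theta-W$,
\item $N$ orbit segments $z_i=(\gm_i,p_i,u_i)$ of $H_\theta+W$, defined on $[-T,T]$, with $|p_i|\leq K$ and $u_i=v\circ\gm_i$,
\end{itemize}
such that the following hold for all $i$.
\begin{itemize}
\item[(B1)] $|\gm_i(T)-x|\leq\rho$, and $|v(y)-v(x)-q\cdot(y-x)|\leq K|y-x|^2$ for all $y\in M$.
\item[(B2)] $\big|\int_s^t\partial_uH_\theta(z_i)-\ell(t-s)\big|\leq\eps T$ for $-T\leq s\leq t\leq T$.
\item[(B3)] $|\gm_i(0)-\gm_j(t)|\geq5r$ for all $j\neq i$ and $|t|\leq T$.
\end{itemize}
We denote by $\cB_m=\cB_m(K,\ell,\eps)$ the set of potentials having such a bouquet.
\end{definition}

All the conditions pass to limits, so $\cB_m$ is closed in $C^\infty(M)$ by the Arzel\`a-Ascoli theorem.

Next we define a random potential. Choose an $r_m$-dense set $J_m\subseteq M$ with $O(r_m^{-n})$ points. Choose a smooth function $g:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Put $g_{m,c}(y)=g(|y-c|/r_m)$ and
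\[
W_\xi=\sum_{m\geq1}\sigma_m\sum_{c\in J_m}\xi_{m,c}\,g_{m,c},
\]
where the $\xi_{m,c}$ are independent and uniformly distributed in $[0,1]$. The series converges in every $C^j$ norm, uniformly in $\xi$. So the law of $W_\xi$ has compact support in $C^\infty(M)$.

\begin{lemma}[Bouquets are improbable]\label{tech}
For each type and each $W_0\in C^\infty(M)$,
\[
\lim_{m\to\infty}\mathbb P\big(W_0+W_\xi\in\cB_m\big)=0.
\]
\end{lemma}

\begin{proof}
Below, $m$ is large, and $C$ denotes constants that depend on the family and the type but not on $m$.

\medskip
\noindent{\bf Step 1.} We sort the bouquets into patterns.

Given a bouquet for $W_0+W_\xi$, choose $c_i\in J_m$ with $|c_i-\gm_i(0)|\leq r$. Write $g_i=g_{m,c_i}$ and $\xi_i=\xi_{m,c_i}$. By (B3), the points $c_i$ are distinct and
\begin{equation}\label{private}
g_i\circ\gm_j\equiv0\quad\text{on }[-T,T]\text{ for }j\neq i.
\end{equation}
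We cover the range of each of the following quantities by closed cells of the indicated diameter:
\[
\theta:\ \rho^4,\qquad(x,q):\ \rho,\qquad\big(\gm_i(-T),u_i(-T),\xi_i\big):\ e^{-2\eps T}.
\]
A {\it pattern} is a choice of the points $c_1,\dots,c_N$ and of one cell for each of these $N+2$ quantities. We can choose the cells so that the number of patterns is at most
\begin{equation}\label{count}
C\rho^{-6k}\big(r^{-n}e^{(2k+4)\eps T}\big)^N=\exp\Big[\big(3k(\ell+\eta)+(2k+4)\eps N+o(1)\big)T\Big].
\end{equation}
For a given pattern, the set of $\xi$ that admit a bouquet with this pattern is closed.

\medskip
\noindent{\bf Step 2.} We compare two bouquets with the same pattern.

Suppose that $\xi$ and $\xi'$ admit bouquets with the same pattern and differ only in the coordinates $\xi_1,\dots,\xi_N$. Primes refer to the second bouquet. Put $\Delta_i=\xi_i'-\xi_i$ and $f=v'-v$. We claim that for each $i$ there is $a_i\geq e^{-(\ell+2\eps)T}$ such that
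\begin{equation}\label{key}
f(\gm_i(T))\leq\rho^2-a_i\Delta_i.
\end{equation}

Let $\varphi$ be the solution of
\[
\dot\varphi=L_{\theta'}(\gm_i,\dot\gm_i,u_i+\varphi)-L_\theta(\gm_i,\dot\gm_i,u_i)-\sigma\Delta_i\,g_i(\gm_i),\qquad\varphi(-T)=f(\gm_i(-T)).
\]
By (\ref{c}) and (\ref{private}), the function $U=u_i+\varphi$ solves
\[
\dot U=L_{\theta'}(\gm_i,\dot\gm_i,U)-(W_0+W_{\xi'})(\gm_i).
\]
Since $v'$ is dominated, $v'\circ\gm_i$ is a subsolution of this equation, and it has the same initial value. Hence $f\circ\gm_i\leq\varphi$.

Because the patterns agree, $|\varphi(-T)|\leq(K+1)e^{-2\eps T}$ and $|\Delta_i|\leq e^{-2\eps T}$. The velocities $\dot\gm_i$ are bounded by $C$, and $\partial_uL=-\partial_uH$ along orbits. So, as long as $|\varphi|\leq T^{-2}$,
\[
\dot\varphi=-b\varphi+O(\rho^4)-\sigma\Delta_i\,g_i(\gm_i),\qquad|b-\partial_uH_\theta(z_i)|\leq CT^{-2}.
\]
On that time interval, (B2) gives $|\int_s^tb-\ell(t-s)|\leq\eps T+1$. By variation of constants, $|\varphi|\leq CTe^{-\eps T}<T^{-2}$ there. Thus the interval is all of $[-T,T]$, and
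\[
\varphi(T)\leq Ce^{-(2\ell+\eps)T}+CTe^{\eps T}\rho^4-a_i\Delta_i,\qquad
a_i:=\sigma\int_{-T}^Te^{-\int_t^Tb}g_i(\gm_i(t))\,dt.
\]
Since $\eps<\eta\leq\ell$, the first two terms add up to at most $\rho^2$. Since $g_i(\gm_i(t))=1$ for $0\leq t\leq r/C$, we have $a_i\geq C^{-1}\sigma re^{-(\ell+\eps)T}\geq e^{-(\ell+2\eps)T}$. This proves (\ref{key}).

\medskip
\noindent{\bf Step 3.} We bound the probability of one pattern.

The points $\gm_i(T)$ and $\gm_i'(T)$ lie within $2\rho$ of $x$. By (B1) for both bouquets and $|q-q'|\leq\rho$, we have $|f(y)-f(x)|\leq C\rho^2$ whenever $|y-x|\leq2\rho$. Applying (\ref{key}), and then exchanging the two bouquets, we get
\[
f(x)\leq C\rho^2-a_i\Delta_i,\qquad-f(x)\leq C\rho^2+a_i'\Delta_i,
\]
with $a_i,a_i'\geq e^{-(\ell+2\eps)T}$. Suppose now that $\Delta_1=0$. The case $i=1$ gives $|f(x)|\leq C\rho^2$. The other cases then give
\[
|\Delta_i|\leq C\rho^2e^{(\ell+2\eps)T}=Ce^{-(2k+6)\eps T}\leq e^{-(2k+5)\eps T}.
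\]
So, once all coordinates except $\xi_2,\dots,\xi_N$ are fixed, the pattern confines each of these $N-1$ coordinates to an interval of length $e^{-(2k+5)\eps T}$. By Fubini's theorem, the pattern has probability at most $e^{-(2k+5)\eps(N-1)T}$. Together with (\ref{count}), this gives
\[
\mathbb P\big(W_0+W_\xi\in\cB_m\big)\leq\exp\Big[\big(3k(\ell+\eta)+(2k+5)\eps-\eps N+o(1)\big)T\Big].
\]
The right-hand side tends to zero by (\ref{N}).
\end{proof}

\begin{corollary}\label{bad}
The complement of
\[
\cB:=\bigcup_{(K,\ell,\eps)}\ \bigcup_{m_0\geq1}\ \bigcap_{m\geq m_0}\cB_m(K,\ell,\eps)
\]
is residual and prevalent in $C^\infty(M)$.
\end{corollary}

\begin{proof}
The union is countable. Each of its members is closed, and by Lemma \ref{tech} all of its translates are null for the law of $W_\xi$. Such a set has empty interior, because finitely many translates of any non-empty open set cover the support of this law.
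\end{proof}

\section{Entropy of Mather measures}\label{secent}

In this section $\mu$ is an ergodic Mather measure with $\lambda_\mu>0$, and we keep the notation of Section \ref{pre}.

\subsection{Green bundles and secants}
The projection to $T^*M$ and the Levi-Civita connection identify $\cD_z$ with $T_xM\oplus T_x^*M$. We write its elements as $w=(a,b)$, so that $\omega(w,w')=a\cdot b'-a'\cdot b$. Take a parallel orthonormal frame along an orbit in $\Sigma$. By (\ref{conf}), the linearized flow on $\cD$ has the form
\[
\dot a=Aa+Bb,\qquad\dot b=-Qa-A^{\top}b-\partial_uH\,b.
\]
Here $Q$ is symmetric, $B=\partial_p^2H\geq c_1I$ for some $c_1>0$, and all coefficients are bounded uniformly on $\Sigma$. For symmetric $S$, the Lagrangian spaces $\{b=S(t)a\}$ are carried by this flow exactly when
\begin{equation}\label{ric}
\dot S+SBS+SA+A^\top S+\partial_uH\,S+Q=0.
\end{equation}

A {\it secant} of $\Sigma$ at $z$ is a limit, in a chart, of vectors $(z_j'-z_j)/s_j$, where $z_j,z_j'\in\Sigma$ tend to $z$ and $s_j\to0^+$. The next lemma is proved in Appendix \ref{appgreen}.

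\begin{lemma}\label{green}
There are bounded Borel fields $S_-\leq S_+$ of symmetric forms over $\Sigma$ that solve (\ref{ric}) along each orbit and have the following property. If $(a,b)\in\cD_z$ is a secant of $\Sigma$ at $z$, then
\begin{equation}\label{cross}
b\cdot(a-2e)\leq S_+(e-a)\cdot(e-a)-S_-e\cdot e\qquad\text{for all }e\in T_xM.
\end{equation}
\end{lemma}

\begin{lemma}\label{secant}
For almost every $z$ there is a subspace $F(z)\subseteq E^*(z)$ of dimension at most $n_*$ that contains every secant of $\Sigma$ at $z$ lying in $E^*(z)$.
\end{lemma}

\begin{proof}
Let $F=E^*\cap\{b=S_-a\}$. It is isotropic in the symplectic space $E^*$, so $\dim F\leq n_*$. Put $G=S_+-S_-\geq0$. Let $\varrho(z)$ be the least positive eigenvalue of $G(z)$, with $\varrho=1$ where $G=0$. This is a bounded positive Borel function. We take $z$ typical for Oseledets' theorem and for the ergodic averages of $\varrho$ and $\partial_uH$.

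Let $w=(a,b)\in E^*(z)$ be a secant. Inequality (\ref{cross}) can be rewritten as
\[
(b-S_+a)\cdot(a-2e)\leq Ge\cdot e.
\]
Letting $e$ range over $\ker G$, we see that $b-S_+a$ is orthogonal to $\ker G$. Hence $b-S_-a=Ga_+$ for some $a_+$. In other words,
\[
w=(a_+,S_+a_+)+(a_-,S_-a_-),\qquad a_-=a-a_+.
\]
Transport the three vectors by the linearized flow. This decomposition persists, and so does the identity $b-S_-a=Ga_+$.

Put $I(t)=e^{\Lambda_t}\,Ga_+\cdot a_+$. From (\ref{ric}) and $\dot a_+=(A+BS_+)a_+$ we compute
\[
\dot I=e^{\Lambda_t}\,BGa_+\cdot Ga_+.
\]
Since $|Ga_+|^2\geq\varrho\,Ga_+\cdot a_+$, it follows that
\[
\dot I\geq c_1\varrho I,\qquad\varrho I\leq e^{\Lambda_t}|b-S_-a|^2\leq Ce^{\Lambda_t}|w(t)|^2.
\]
Suppose $I(0)>0$. The time average of $\varrho(\Phi_tz)$ is positive, so $I$ grows exponentially and $\varrho(\Phi_tz)$ does not tend to zero. But $e^{\Lambda_t}|w(t)|^2=e^{o(t)}$, because $w\in E^*$. This is a contradiction. Thus $I(0)=0$, which means $Ga_+=0$ and $w\in F$.
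\end{proof}

\subsection{Excess entropy and coalescence}

\begin{lemma}\label{half}
If $n_*\geq1$ and $\delta^{ss}=0$, then $\delta^*\leq n_*$.
\end{lemma}

\begin{proof}
Fix $\beta\in(\beta^*,\beta^{ss})$ and a small $\eps>0$ with $2(\beta^*-\eps)>\beta$. Choose $R_0$ such that $\Gamma=\{R\leq R_0\}$ has positive measure, where $R$ comes from Lemma \ref{flat}. Put $r_0=1/(2R_0)$, and let $\nu=\mu_z^*$ for a typical $z$.

By Proposition \ref{LY} and the theorems of Egorov and Lusin, there is a compact set $Y$ of typical points, with $\nu(Y)>0$, on which $E^*$ is continuous and
\begin{equation}\label{unif}
\nu(B^*(y,r))\leq r^{\delta^*-\eps},\qquad\nu(B_t^*(y,r_0))\geq e^{-(h^*+\eps)t}
\end{equation}
for all $y\in Y$, all small $r$ and all large $t$. We may take $Y$ inside a compact embedded disc of $\cW^*(z)$, where $d$ and $d^*$ are comparable.

Pick $y_0\in\supp(\nu|_Y)$ and a chart around it. Let $P$ be a linear projection onto $F(y_0)$ in this chart. There are a neighborhood $U$ of $y_0$ and a constant $C$ such that
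\begin{equation}\label{cone}
|y'-y''|\leq C|P(y'-y'')|+C\dist\big(y'-y'',E^*(y)\big)
\end{equation}
for all $y',y''\in\Sigma\cap U$ and $y\in Y\cap U$. Otherwise we would find a unit secant at $y_0$ in $E^*(y_0)\cap\ker P$, contrary to Lemma \ref{secant}. We replace $Y$ by its intersection with a closed ball around $y_0$ in the interior of $U$.

For $t\in\tau\mathbb N$, let $Y_t=\{y\in Y\ |\ \Phi_{-t}y\in\Gamma\}$. The Ces\`aro means of $\nu(Y_t)$ converge to $\nu(Y)\mu(\Gamma)$. So there are $c>0$ and arbitrarily large $t$ with $\nu(Y_t)\geq c$. For such $t$, take a maximal family of points $y\in Y_t$ whose balls $B_t^*(y,r_0)$ are disjoint. By (\ref{unif}), it has at most $e^{(h^*+\eps)t}$ members. By maximality, the sets
\[
Z_y=\Sigma\cap\Phi_t\big(B^*(\Phi_{-t}y,2r_0)\big)
\]
of its members cover $Y_t$.

We apply Lemma \ref{flat} at $\Phi_{-t}y$. Passing from exponential coordinates to our chart produces a quadratic error, which is $O(e^{-\beta t})$. So $Z_y$ has diameter at most $Ce^{-(\beta^*-\eps)t}$ and lies within $Ce^{-\beta t}$ of $y+E^*(y)$. Cover $P(Z_y)$ by cubes of side $e^{-\beta t}$. By (\ref{cone}), $Z_y$ is then covered by at most $Ce^{n_*(\beta-\beta^*+\eps)t}$ sets of diameter $Ce^{-\beta t}$. The first inequality in (\ref{unif}) now gives
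\[
c\leq C\exp\Big[\big(h^*+\eps+n_*(\beta-\beta^*+\eps)-\beta(\delta^*-\eps)\big)t\Big].
\]
Letting $t\to\infty$ and then $\eps\to0$, we get $\beta\delta^*\leq h^*+n_*(\beta-\beta^*)$. Since $\delta^{ss}=0$, Proposition \ref{LY} gives $h^*=\beta^*\delta^*$. Dividing by $\beta-\beta^*$ yields $\delta^*\leq n_*$.
\end{proof}

\noindent{\it Proof of Theorem \ref{coal}.}
Assume $\delta^{ss}=0$. By Proposition \ref{LY} and Lemma \ref{half},
\[
h(\mu)\leq n_*\frac{\lambda_\mu}2+\sum_{\beta_i<\lambda_\mu/2}\beta_i\dim E_{-\beta_i}.
\]
By Lemma \ref{spec}, this is (\ref{ruelle}).\hfill$\Box$

\subsection{Coalescence and bouquets}

\begin{lemma}\label{exist}
If $\mu$ is an ergodic Mather measure of $H_\theta+W$ with $\lambda_\mu>0$ and $\delta^{ss}>0$, then $W\in\cB$.
\end{lemma}

\begin{proof}
Choose a small rational $\eps>0$ and a rational $\ell$ such that
\[
|\ell-\lambda_\mu|\leq\eps/4,\qquad\eta\leq\ell,\qquad(\ell+\eta)/2<\beta^{ss}.
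\]
Let $v$ be given by Proposition \ref{cal}. We regard each covector $p$ as a vector of $\R^k$. By (\ref{taylor}), we can choose $K$ such that $\theta\in\Theta_K$, the bounds on $v$ and $p$ in Definition \ref{bouq} hold, and
\[
|v(y)-v(x)-p\cdot(y-x)|\leq K|y-x|^2\qquad\text{for }(x,p,u)\in\Sigma,\ y\in M.
\]

Fix a typical $z\in\Sigma$ and put $\delta=\delta^{ss}/2$. By the theorems of Birkhoff and Egorov, there is a set $Y\subseteq\Sigma\cap\cW^{ss}(z)$ of typical points, with $\mu_z^{ss}(Y)>0$, such that
\begin{gather*}
\mu_z^{ss}(B^{ss}(y,r))\leq r^\delta,\qquad|\pi\Phi_Ty-\pi\Phi_Tz|\leq e^{-(\ell+\eta)T/2},\\
\sup_{|t|\leq T}|\Lambda_t(y)-\lambda_\mu t|\leq\eps T/4
\end{gather*}
for all $y\in Y$, all small $r$ and all large $T$. Let $m$ be large, and let $(x,q)$ be the first two components of $\Phi_Tz$. Then the orbits of any $N$ points of $Y$ satisfy (B1) and (B2). It remains to choose the points so that (B3) holds.

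Since $\delta^{ss}>0$, the measure $\mu$ is not a Dirac mass. So the vector field is non-zero at typical points. It lies in $E_0$ there, and hence it is not tangent to $\cW^{ss}$. Shrinking $Y$, we may assume that it lies in a compact disc $\Omega\subseteq\cW^{ss}(z)$ such that $(y,t)\mapsto\Phi_ty$ is a $C^1$ embedding of $\Omega\times[-t_0,t_0]$, for some $t_0>0$.

Consider an orbit segment in $\Sigma$ of duration $t_0$. Suppose that the projections of $y,y'\in Y$ both lie within $5r$ of its projection. Since $\pi|_\Sigma$ is bi-Lipschitz, $d(\Phi_sy,y')\leq Cr$ for some $|s|\leq t_0$. Since the embedding above is bi-Lipschitz, $d^{ss}(y,y')\leq Cr$. Therefore the set of all such points of $Y$ has measure at most $Cr^\delta$.

Now choose $N$ points of $Y$ independently, according to the normalized restriction of $\mu_z^{ss}$. Cut $[-T,T]$ into intervals of length at most $t_0$. We find that (B3) fails with probability at most
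\[
CN^2Tr^\delta=CN^2m^32^{-\delta m}.
\]
This is less than $1$ for all large $m$. So $W\in\cB_m(K,\ell,\eps)$ for all large $m$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
Put $\check H_\theta(x,p,u)=H_\theta(x,-p,-u)$. Let $\cB$ and $\check\cB$ be the sets of Corollary \ref{bad} for the two families. Let $\mathcal G$ be the complement of $\cB\cup\check\cB$. It is residual, and it is prevalent because the same random potential serves both families.

Let $W\in\mathcal G$ and $\lambda_\mu>0$. By Lemma \ref{exist}, $\delta^{ss}=0$, and Theorem \ref{coal} gives Item (1). For Item (2) we may assume $h(\mu)>0$. Then $\mu$ has a positive exponent by Ruelle's inequality \cite{Ru}, and the flow direction gives a zero exponent. By Lemma \ref{spec}, both occur among $\chi_1,\dots,\chi_n$, and the remaining $n-2$ of these numbers are at least $-\lambda_\mu/2$. So (\ref{ruelle}) yields $h(\mu)\leq\frac{n-2}2\lambda_\mu$.

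Finally, let $\lambda_\mu<0$. The map $(x,p,u)\mapsto(x,-p,-u)$ conjugates the flow of $H_\theta+W$ to the reversed flow of $\check H_\theta+W$. The image of $\mu$ has entropy $h(\mu)$ and dissipation rate $-\lambda_\mu$. It satisfies the conclusions of Proposition \ref{cal} with the function $-v$. Since $W\notin\check\cB$, the preceding argument applies to it.\hfill$\Box$

\section{Strictly increasing case}\label{secinc}

\subsection{Topological entropy of the Aubry set}
We prove Corollary \ref{cor}. Each ergodic invariant measure $\mu$ on the compact set $\tilde\A$ is a Mather measure with $0<\lambda_\mu\leq\max_{\tilde\A}\partial_uH_\theta$. Item (1) follows from Theorem \ref{main}(2) and the variational principle. Item (2) is the case $\theta=(\lambda,c)\in(0,\infty)\times H^1(M,\R)$, where (A) always holds.\hfill$\Box$

\subsection{Sharpness of the constant}
We prove Theorem \ref{sharp}(1). The vector field is provided by the next lemma, which is proved in Appendix \ref{apphorse}.

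\begin{lemma}\label{horse}
Let $n\geq3$ and $0<a_0<a_1$. There is a smooth vector field $V$ on $M$ whose flow $\phi_t$ satisfies $\|D\phi_{-t}\|\leq Ce^{a_1t}$ for $t\geq0$ and has a suspended hyperbolic horseshoe of entropy larger than $(n-2)a_0$.
\end{lemma}

Choose $0<a_0<a_1<a<\lambda/2$ with $(n-2)a_0>\frac{n-2}2\lambda-\eps$, and define $H$ by (\ref{E}) with this $V$. Write $H+W=\lambda u+H_W(x,p)$. The first two equations of (\ref{c}) define a flow on $T^*M$.

For $W=0$ the zero section is invariant and carries $\phi_t$. On its normal bundle the flow acts by $e^{-\lambda t}(D\phi_{-t})^*$, which has norm at most $Ce^{-(\lambda-a_1)t}$. Since $\lambda-a_1>a_1$, the zero section is normally hyperbolic. By Fenichel's theorem \cite{Fe}, for $W$ small in $C^2$ the flow has an invariant graph of a $C^1$-small one-form $\zeta$. (For the same observation about dissipative twist maps, see \cite{SW}.) The dynamics on this graph projects to the flow $\phi^W_t$ of $V_W=V+\zeta^\sharp$.

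Fix $t_1>0$ with $\|D\phi_{-t_1}\|<e^{at_1}$. This inequality persists for small $W$, so
\begin{equation}\label{slow}
\|D\phi^W_{-t}\|\leq Ce^{at},\qquad t\geq0.
\end{equation}
The flow on $T^*M$ multiplies the symplectic form by $e^{-\lambda t}$. Hence $d\zeta=e^{-\lambda t}(\phi^W_{-t})^*d\zeta$, and (\ref{slow}) gives $d\zeta=0$. The invariance of the graph then reads $d\big(H_W(x,\zeta(x))\big)=-\lambda\zeta$. So $-H_W(x,\zeta(x))/\lambda$ is a primitive of $\zeta$ and a $C^2$ solution of the Hamilton-Jacobi equation. By uniqueness it equals $u_-$. Therefore $\tilde\A$ is the whole graph of the $1$-jet of $u_-$, and $\Phi_t|_{\tilde\A}$ is conjugate to $\phi_t^W$.

The vector field $V_W$ is $C^1$-close to $V$. So the horseshoe persists, with return times close to the original ones. Its entropy remains larger than $(n-2)a_0$ for small $W$.\hfill$\Box$

\subsection{The minimal elements of $\cS_+$}
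We prove Theorem \ref{sharp}(2). Since $u_-$ is a classical solution, the Lagrangian of $H+W$ satisfies
\[
L(x,\dot x,u_-(x))-Du_-(x)\cdot\dot x=\frac12|\dot x-V_W(x)|^2.
\]
Hence $u_--\psi$ is fixed by $T^+_t$ exactly when the continuous function $\psi$ satisfies
\begin{equation}\label{dpp}
\psi(x)=\inf_{\gm(0)=x}\Big\{\int_0^t\frac{e^{\lambda s}}2|\dot\gm-V_W(\gm)|^2\,ds+e^{\lambda t}\psi(\gm(t))\Big\}.
\end{equation}

Let $Y\subseteq M$ be non-empty, compact and $\phi^W_t$-invariant. Define
\[
\psi_Y(x)=\inf\int_0^\infty\frac{e^{\lambda s}}2|\dot\gm-V_W(\gm)|^2\,ds,
\]
where $\gm$ starts at $x$ and coincides with an orbit in $Y$ for all large $s$. This function is bounded and vanishes on $Y$. It satisfies (\ref{dpp}) for all $t>0$ by dynamic programming, and the case $t=1$ shows that it is Lipschitz. So $v_Y:=u_--\psi_Y$ belongs to $\cS_+$. By (\ref{dpp}), every $v_+\in\cS_+$ that equals $u_-$ on $Y$ satisfies $v_+\geq v_Y$.

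For $\gm$ as above, the curve $s\mapsto\phi^W_{-s}(\gm(s))$ joins $x$ to $Y$, and its velocity is $D\phi^W_{-s}(\dot\gm-V_W(\gm))$. By (\ref{slow}) and the Cauchy-Schwarz inequality,
\[
\dist(x,Y)^2\leq\frac{2C^2}{\lambda-2a}\,\psi_Y(x).
\]
Hence $\{v_Y=u_-\}=Y$.

Let $v_+$ be a minimal element of $\cS_+$. The set $\{v_+=u_-\}$ contains a minimal set $Y$, so $v_+\geq v_Y$ and thus $v_+=v_Y$. Conversely, let $Y$ be a minimal set, and let $v_+\in\cS_+$ satisfy $v_+\leq v_Y$. Then $\{v_+=u_-\}$ is a non-empty compact invariant subset of $Y$, so it equals $Y$, and again $v_+=v_Y$. This gives the bijection. Finally, a full shift contains a continuum of minimal subshifts, for example the Sturmian ones. So the horseshoe contains a continuum of minimal sets.\hfill$\Box$

\appendix

\section{Auxiliary results}\label{app}

\subsection{Proof of Lemma \ref{flat}}\label{appflat}
Let $P_\chi$ be the Oseledets projections. We use two standard facts of Pesin theory \cite{BP}, in which the constants depend measurably on $z$. First,
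\[
\|D\Phi_{t-s}(\Phi_sz)\,P_\chi(\Phi_sz)\|\leq Ce^{\chi(t-s)+\eps(t+s)}\qquad\text{for all }s,t\geq0.
\]
Second, for $y$ near $z$ in $\cW^*(z)$, the vectors $w_t=\exp_{\Phi_tz}^{-1}\Phi_ty$ are defined and satisfy $|w_t|\leq Ce^{-(\beta^*-\eps)t}$.

All times below are multiples of $\tau$. By Taylor's formula,
\[
w_s=D\Phi_\tau w_{s-\tau}+e_s,\qquad|e_s|\leq Ce^{-2(\beta^*-\eps)s}.
\]
If $\chi<-\beta^*$, then $\chi\leq-\beta^{ss}$. Since also $\beta^{ss}\leq2\beta^*$,
\[
|P_\chi w_t|=\Big|D\Phi_tP_\chi w_0+\sum_{0<s\leq t}D\Phi_{t-s}P_\chi e_s\Big|\leq C(1+t)e^{-(\beta^{ss}-4\eps)t}.
\]
If $\chi>-\beta^*$ and $\eps$ is small, then $D\Phi_{t-s}P_\chi w_s\to0$ as $s\to\infty$. Hence
\[
|P_\chi w_t|=\Big|\sum_{s>t}D\Phi_{t-s}P_\chi e_s\Big|\leq Ce^{-\beta^*t}\sum_{s>t}e^{-(\beta^*-4\eps)s}\leq Ce^{-(2\beta^*-4\eps)t}.
\]
Both bounds are $O(e^{-\beta t})$ when $4\eps<\beta^{ss}-\beta$.\hfill$\Box$

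\subsection{Proof of Lemma \ref{green}}\label{appgreen}
Let $v$ and $c_0$ be as in Proposition \ref{cal}. Along any orbit of (\ref{c}) we have $\dot u=L(x,\dot x,u)$. By domination and (H3),
\[
\frac{d}{dt}\big(u-v(x)\big)\geq-C|u-v(x)|\qquad\text{a.e.}
\]
So $\{u\geq v(x)\}$ is forward invariant and $\{u\leq v(x)\}$ is backward invariant.

Choose $\kappa>c_0$ so large that (\ref{ric}) gives $\dot S<0$ at $S=\pm\kappa I$, everywhere on $\Sigma$. Recall that (\ref{ric}) preserves the order of symmetric matrices as long as the solutions exist. By the choice of $\kappa$, it also preserves $S\leq\kappa I$ in forward time and $S\geq-\kappa I$ in backward time.

Let $z\in\Sigma$ and $T>0$, and write $(\bar x,\bar p,\bar u)=\Phi_{-T}z$. Near $\bar x$, the function
\[
\exp_{\bar x}a\mapsto\bar u+\bar p\cdot a+\frac\kappa2|a|^2
\]
lies above $v$. Transport the graph of its $1$-jet by the flow. The images are Legendrian. Their tangent spaces along the orbit of $z$ are given by the solution $S$ of (\ref{ric}) with $S(-T)=\kappa I$.

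As long as $S(t)$ exists, the image is, near $\Phi_tz$, the $1$-jet of a smooth function with Hessian $S(t)$. This function lies above $v$ and touches it at $\pi\Phi_tz$. By (\ref{taylor}), $-c_0I\leq S(t)\leq\kappa I$. Hence $S$ exists for all $t\geq-T$. Let $g_z^+$ be the function obtained at time $0$, and let $S_+^T(z)=S(0)$.

In the same way, starting from $-\kappa I$ at time $T$ and going backward, we obtain a function $g_z^-\leq v$ with Hessian $S_-^T(z)$. Both functions have $1$-jet $z$, so $S_-^T\leq S_+^T$. As $T$ increases, $S_+^T$ decreases and $S_-^T$ increases. Their limits $S_\pm$ are bounded and Borel, and they solve (\ref{ric}) along each orbit.

To prove (\ref{cross}), fix $T$. By compactness, the functions $g_z^\pm$ are defined on balls of uniform size, with uniform $C^3$ bounds, and $S^T_\pm$ are continuous. Let $(z_j'-z_j)/s_j$ converge to the secant $(a,b)$. We use normal coordinates at $\pi z$ and write
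\[
x_j'=x_j+s_ja_j,\qquad p_j'=p_j+s_jb_j,
\]
so that $(a_j,b_j)\to(a,b)$. Since $v$ lies between the two kinds of functions,
\[
g^-_{z_j}(x_j+s_je)\leq g^+_{z_j'}(x_j+s_je),\qquad g^-_{z_j'}(x_j'-s_je)\leq g^+_{z_j}(x_j'-s_je).
\]
Expand each function to second order at its own base point and add the two inequalities. The values $u_j,u_j'$ cancel. After division by $s_j^2$ we get
\[
-b_j\cdot e+S_-^T(z)e\cdot e\leq b_j\cdot(e-a_j)+S_+^T(z)(e-a_j)\cdot(e-a_j)+o(1).
\]
Letting $j\to\infty$ and then $T\to\infty$ gives (\ref{cross}).\hfill$\Box$

\subsection{Proof of Lemma \ref{horse}}\label{apphorse}
Choose an integer $N\geq2$ and $c>0$ with $a_0<c\log N$ and $c\log(2N)<a_1$. Take $N^{n-2}$ disjoint closed cubes $Q_j\subseteq(0,1)^{n-2}$ of side $1/(2N)$, and as many disjoint closed intervals $I_j\subseteq(0,1)$. Map each slab $[0,1]^{n-2}\times I_j$ onto $Q_j\times[0,1]$ by an affine map with positive diagonal linear part.

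Since $n-1\geq2$, one can shrink the slabs, move them without collisions, and expand them onto their images. By isotopy extension, our map is the restriction of the time-one map of a compactly supported isotopy of $\R^{n-1}$. We take this isotopy stationary near its endpoints. It then defines a nowhere vanishing vector field $V_0$ on $\R^{n-1}\times(\R/\mathbb Z)$, which we embed as an open subset of a chart of $M$. The suspended horseshoe $\Gamma$ is hyperbolic and locally maximal. Its entropy is $(n-2)\log N$, and its only negative exponent is $-\log(2N)$.

Let $\psi$ be a smooth function equal to $1$ near $\Gamma$ and supported in a compact isolating neighborhood of $\Gamma$. Put $V=c\psi^2V_0$, extended by zero. The entropy of $V$ on $\Gamma$ is $c(n-2)\log N>(n-2)a_0$.

Consider an ergodic invariant measure of $V$. If it is carried by $\{\psi=0\}$, then it is a Dirac mass at a point where $DV=0$. Otherwise, the integral of $\psi^2$ along a typical orbit diverges in both time directions. Such an orbit is a reparametrized full orbit of $V_0$ inside the isolating neighborhood, so it lies in $\Gamma$. In both cases all exponents are at least $-c\log(2N)>-a_1$. By \cite{Sc}, the exponential growth rate of $\sup_M\|D\phi_{-t}\|$ is the supremum, over ergodic measures, of the top exponent of the reversed flow. Therefore $\|D\phi_{-t}\|\leq Ce^{a_1t}$.\hfill$\Box$

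\begin{thebibliography}{99}

\bibitem{Ar} M.-C. Arnaud, Green bundles, Lyapunov exponents and regularity along the supports of the minimizing measures, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 29} (2012), 989--1007.

\bibitem{AF} M.-C. Arnaud and J. Fejoz, Invariant submanifolds of conformal symplectic dynamics, {\it J. \'Ec. polytech. Math.} {\bf 11} (2024), 159--185.

\bibitem{BP} L. Barreira and Ya. Pesin, {\it Nonuniform Hyperbolicity}, Cambridge University Press, 2007.

\bibitem{BC} P. Bernard and G. Contreras, A generic property of families of Lagrangian systems, {\it Ann. of Math.} {\bf 167} (2008), 1099--1108.

\bibitem{BM} M. Boldrin and L. Montrucchio, On the indeterminacy of capital accumulation paths, {\it J. Econom. Theory} {\bf 40} (1986), 26--39.

\bibitem{Co} G. Contreras, Ground states are generically a periodic orbit, {\it Invent. Math.} {\bf 205} (2016), 383--412.

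\bibitem{CFR} G. Contreras, A. Figalli and L. Rifford, Generic hyperbolicity of Aubry sets on surfaces, {\it Invent. Math.} {\bf 200} (2015), 201--261.

\bibitem{Fe} N. Fenichel, Persistence and smoothness of invariant manifolds for flows, {\it Indiana Univ. Math. J.} {\bf 21} (1971), 193--226.

\bibitem{HSY} B. Hunt, T. Sauer and J. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, {\it Bull. Amer. Math. Soc.} {\bf 27} (1992), 217--238.

\bibitem{LY} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms. Part II: Relations between entropy, exponents and dimension, {\it Ann. of Math.} {\bf 122} (1985), 540--574.

\bibitem{Mn2} R. Ma\~n\'e, Generic properties and problems of minimizing measures of Lagrangian systems, {\it Nonlinearity} {\bf 9} (1996), 273--310.

\bibitem{Mn3} R. Ma\~n\'e, Lagrangian flows: the dynamics of globally minimizing orbits, {\it Bol. Soc. Brasil. Mat.} {\bf 28} (1997), 141--153.

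\bibitem{MS} S. Mar\`o and A. Sorrentino, Aubry-Mather theory for conformally symplectic systems, {\it Comm. Math. Phys.} {\bf 354} (2017), 775--808.

\bibitem{MoS} L. Montrucchio and G. Sorger, Topological entropy of policy functions in concave dynamic optimization models, {\it J. Math. Econom.} {\bf 25} (1996), 181--194.

\bibitem{Mo} I. D. Morris, Maximizing measures of generic H\"older functions have zero entropy, {\it Nonlinearity} {\bf 21} (2008), 993--1000.

\bibitem{MVV} K. Mulmuley, U. Vazirani and V. Vazirani, Matching is as easy as matrix inversion, {\it Combinatorica} {\bf 7} (1987), 105--113.

\bibitem{NW} P. Ni and L. Wang, Aubry-Mather theory for contact Hamiltonian systems III, arXiv:2312.03412.

\bibitem{PS} C. Pugh and M. Shub, Ergodic elements of ergodic actions, {\it Compositio Math.} {\bf 23} (1971), 115--122.

\bibitem{Ru} D. Ruelle, An inequality for the entropy of differentiable maps, {\it Bol. Soc. Brasil. Mat.} {\bf 9} (1978), 83--87.

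\bibitem{Sc} S. Schreiber, On growth rates of subadditive functions for semiflows, {\it J. Differential Equations} {\bf 148} (1998), 334--350.

\bibitem{SW} A. Sorrentino and L. Wang, On the destruction of invariant Lagrangian graphs for conformal symplectic twist maps, arXiv:2504.06773.

\bibitem{Ts} M. Tsujii, Fat solenoidal attractors, {\it Nonlinearity} {\bf 14} (2001), 1011--1027.

\bibitem{WWY2} K. Wang, L. Wang and J. Yan, Aubry-Mather theory for contact Hamiltonian systems, {\it Comm. Math. Phys.} {\bf 366} (2019), 981--1023.

\bibitem{WWY4} K. Wang, L. Wang and J. Yan, Aubry-Mather theory for contact Hamiltonian systems II, arXiv:2107.07088.

\bibitem{WL} M. Wojtkowski and C. Liverani, Conformally symplectic dynamics and symmetry of the Lyapunov spectrum, {\it Comm. Math. Phys.} {\bf 194} (1998), 47--60.

\bibitem{Zh} K. Zhang, On the tangent cones of Aubry sets, {\it Ann. Fac. Sci. Toulouse Math.} {\bf 29} (2020), 27--38.

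\end{thebibliography}

\end{document}
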